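\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\tr{\mathrm{tr}}
\def\Vol{\mathrm{Vol}}
\def\Sym{\mathrm{Sym}}
\def\SO{\mathrm{SO}}
\def\U{\mathrm{U}}
\def\Spin{\mathrm{Spin}}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\n{\nabla}
\def\l{\lambda}
\def\f{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\LL{\mathcal{L}}
\def\WW{\mathcal{W}}
\def\KK{\mathcal{K}}

\newtheorem{ede}{Definition}[section]
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title[Instability at the critical eigenvalue]{Instability of Einstein Metrics at the Critical Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ricci flow near a compact Einstein manifold of dimension $n\ge3$ whose Einstein constant $E$ is positive and whose Laplace operator has the eigenvalue $2E$. We prove that such a manifold is dynamically unstable if it is homogeneous, or if $n\le 34$. Under either assumption this settles the case left open in Kr\"oncke's characterization of dynamical stability. In particular, $\CM\mathrm P^1$ is the only dynamically stable Hermitian symmetric space of compact type. We also show that four types of Hermitian symmetric spaces are isolated among shrinking Ricci solitons, although they have infinitesimal solitonic deformations.

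\medskip
\noindent
2020 {\it Mathematics Subject Classification}: Primary 53E20, 53C25, 53C35.

\medskip
\noindent{\it Keywords:} Einstein metrics, Ricci flow, dynamical stability, entropy, Hermitian symmetric spaces
\end{abstract}

\maketitle

\section{Introduction}

A compact Einstein manifold $(M^n,g)$ is a fixed point of the volume-normalized Ricci flow. It is called {\em dynamically stable} if the flow starting at any metric close to $g$ converges, modulo diffeomorphisms, to an Einstein metric close to $g$. It is called {\em dynamically unstable} if some non-trivial ancient solution converges to $g$, modulo diffeomorphisms, as $t\to-\infty$.

Suppose that $\Ric=Eg$ with $E>0$, that $n\ge 3$, and that $M$ is not the round sphere. Let $\l_1$ be the first non-zero eigenvalue of the Laplace operator on functions. K.~Kr\"oncke proved in \cite[Theorems 1.4 and 1.5]{k1} that $g$ is dynamically stable if it is a local maximum of the Yamabe functional and $\l_1>2E$, and that it is dynamically unstable if it is not such a local maximum or if $\l_1<2E$. This leaves the case $\l_1=2E$, in which the second variation of Perelman's entropy is degenerate.

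The missing case contains many classical examples. By a theorem of Y.~Matsushima \cite{ma}, it occurs on every positive K\"ahler-Einstein manifold carrying a non-zero holomorphic vector field. The known tool for it is a criterion of third order \cite[Theorem 1.7]{k1}: if $\Delta f=2Ef$ and $\int_M f^3\,dv\ne0$, then $g$ is dynamically unstable. It applies to $\CM\mathrm P^m$ for $m\ge2$ (\cite{k1}, see also \cite{ks}), to the group $G_2$ \cite{ha}, and to the Grassmannians of $p$-planes in $\CM^q$ for $q\neq 2p$ \cite{hmw}. However, S.~Hall, T.~Murphy and J.~Waldron showed in \cite{hmw} that the cubic integral vanishes identically on all other irreducible Hermitian symmetric spaces. Among these, the spaces
\begin{equation}\label{list}
\frac{\SO_{m+2}}{\SO_m\times\SO_2}\ \ (m\ge5),\qquad
\frac{\SO_{2m}}{\U_m}\ \ (m\ge5),\qquad
\frac{E_6}{\Spin_{10}\cdot\U_1},\qquad
\frac{E_7}{E_6\cdot\U_1}
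\end{equation}
are linearly stable \cite{ch,ko}, and to our knowledge their behaviour under the Ricci flow has remained undecided. It is convenient to have a name for the general situation.

\begin{ede}
A {\em borderline Einstein manifold} is a compact connected Einstein manifold of dimension $n\ge3$ with Einstein constant $E>0$, such that $2E$ is an eigenvalue of the Laplace operator on functions.
\end{ede}

Our main result is that a borderline Einstein manifold is dynamically unstable whenever it is homogeneous or has dimension at most $34$ (Theorem \ref{main}). For these two classes, Kr\"oncke's sufficient conditions for stability and instability thus extend to a complete dichotomy. The result covers the spaces (\ref{list}) and, more generally, all flag manifolds other than $\CM\mathrm P^1$ with their K\"ahler-Einstein metrics, including those whose linear stability is listed as open in \cite{ss}. We also prove that the spaces (\ref{list}) are rigid as shrinking Ricci solitons (Theorem \ref{rigid}). For inhomogeneous manifolds of dimension at least $35$ we only obtain instability under an integral condition on one eigenfunction.

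The method resembles that of A.~Moroianu, P.-A.~Nagy and U.~Semmelmann \cite{mns}. To study deformations of nearly K\"ahler structures, they split the first variation into components, fix the gauge, and control all components but one through the Laplace operator on functions and $1$-forms, using the Obata theorem and the Bochner formula. We work one order higher, with the second order term of a curve of metrics tangent to $fg$. Its gauge and conformal components are solved for in terms of $f^2$, by an operator which the Obata theorem makes invertible. For the remaining component, the Bochner formula expresses the two integrals we need in terms of $f^2$ as well. The fourth derivative of the entropy along the curve then depends only on the spectral decomposition of $f^2$, and no information on the curvature tensor is required.

The closest earlier computations at this order are those of A.~Sun and J.~Zhu \cite{sz} for products of spheres and of Y.~Li and W.~Zhang \cite{lz} for $\CM\mathrm P^m$. They prove soliton rigidity of these spaces, continuing \cite{k3}, and use their explicit geometry.

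\section{Analytic preliminaries}

Let $(M^n,g)$ be a borderline Einstein manifold, scaled so that $\Ric=\frac12g$. The critical eigenvalue of the non-negative Laplace operator $\Delta$ is then $1$, and we denote its eigenspace by $V$. On a round sphere of dimension at least $3$, the number $2E$ lies strictly between the first two non-zero eigenvalues. Hence $g$ does not have constant curvature, and in particular $n\ge4$. We put
$$k:=n-2,\qquad D(\l):=(n-1)\l-\frac n2 .$$
By the Obata theorem \cite{ob}, every non-zero eigenvalue of $\Delta$ is greater than $\frac{n}{2(n-1)}$. The operator $D(\Delta)$ is therefore invertible.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm with respect to the probability measure $dv_g/\Vol(g)$. Let $\delta$ be the divergence and $\Delta_E=\n^*\n-2\mathring R$ the Einstein operator on symmetric $2$-tensors. A symmetric tensor is called TT if it is trace-free and divergence-free. The following facts are standard (see \cite[Chapters 1, 4 and 12]{be}). The operator $\Delta_E$ preserves TT tensors, and for all functions $u,b$,
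\begin{equation}\label{div}
\delta(ug+\n^2b)=d\big(-u+(\Delta-\tfrac12)b\big),
\end{equation}
\begin{equation}\label{comm}
\Delta_E(ug+\n^2b)=\big((\Delta-1)u\big)g+\n^2(\Delta-1)b.
\end{equation}
If $h$ is TT, the first variations of the scalar curvature and of the volume form in the direction $h$ vanish pointwise, and
\begin{equation}\label{eh}
\frac1{\Vol(g)}\int_M\big(\scal_{g+th}-\tfrac k2\big)\,dv_{g+th}=1-\frac{t^2}4(\Delta_Eh,h)+O(t^3).
\end{equation}

Perelman's entropy \cite{pe} of a metric $g'$ is the infimum $\nu(g')$ of
$$\WW(g',\f,\tau)=(4\pi\tau)^{-n/2}\int_M\big(\tau(\scal_{g'}+|d\f|^2)+\f-n\big)e^{-\f}dv_{g'}$$
over all $\tau>0$ and all functions $\f$ with $(4\pi\tau)^{-n/2}\int_Me^{-\f}dv_{g'}=1$. It is invariant under diffeomorphisms and rescaling. We use two results from \cite{k1,k2}.

\begin{enumerate}
\item[(K1)] For $g'$ in a $C^{2,\alpha}$-neighbourhood of $g$, the minimizing pair $(\f,\tau)$ is unique and depends analytically on $g'$. For $g'=g$, the function $\f$ is constant and $\tau=1$.
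\item[(K2)] If $g$ is not a local maximum of $\nu$, then $g$ is dynamically unstable.
\end{enumerate}

It will be useful to remove the constraint on $\f$ and to separate a conformal factor. For a metric $\gamma$ and functions $\psi,s$ we define
\begin{multline}\label{L}
\LL(\gamma,\psi,s):=\frac1{\Vol(g)}\int_M\Big\{e^{-s}\big(\scal_\gamma+|ds|_\gamma^2-2\la ds,d\psi\ra_\gamma-k|d\psi|_\gamma^2\big)\\
+e^{2\psi-s}\big(s+k\psi-\tfrac k2\big)\Big\}dv_\gamma .
\end{multline}

\begin{elem}\label{free}
Let $g_t=e^{2\psi_t}\gamma_t$, where $\psi_t$ and $\gamma_t$ are smooth curves with $\psi_0=0$ and $\gamma_0=g$. For small $t$ there is a critical point $(a_t,s_t)\in\RM\times C^\infty(M)$ of the map $(a,s)\mapsto\LL(\gamma_t,\psi_t+a,s)$, depending smoothly on $t$, such that $(a_0,s_0)=(0,0)$ and
$$\nu(g_t)=\nu(g)+\log\LL(\gamma_t,\psi_t+a_t,s_t).$$
\end{elem}

\begin{proof}
Consider the unconstrained functional
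$$I(\hat g,\hat\f):=\int_M\big(\scal_{\hat g}+|d\hat\f|^2+\hat\f-\tfrac k2\big)e^{-\hat\f}dv_{\hat g}.$$
Every function $\hat\f$ can be written uniquely as $\f+r$, where $r\in\RM$ and $(\f,\tau)$ satisfies the constraint for $g_t$. Then
$$I(\tau^{-1}g_t,\f+r)=(4\pi)^{n/2}e^{-r}\big(\WW(g_t,\f,\tau)+r+1+\tfrac n2\big).$$
The right hand side is stationary in $(\f,\tau,r)$ when $(\f,\tau)$ is the minimizing pair and $r=-\nu(g_t)-\frac n2$. Its value there is $(4\pi e)^{n/2}e^{\nu(g_t)}$. By (K1) this critical point is smooth in $t$, and at $t=0$ it is given by $\tau=1$ and $\hat\f=0$, where $I=\Vol(g)$.

It remains to substitute $\tau=e^{-2a}$ and to observe that
$$I(e^{2\psi}\gamma,\,s+k\psi)=\Vol(g)\,\LL(\gamma,\psi,s).$$
This follows from $\scal_{e^{2\psi}\gamma}=e^{-2\psi}\big(\scal_\gamma+2(n-1)\Delta_\gamma\psi-(n-1)k|d\psi|_\gamma^2\big)$ after one integration by parts.
\end{proof}

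\section{Second order deformations}\label{sec3}

In this section we assume that $\l_1=1$, and we fix $f\in V$ such that
\begin{equation}\label{hyp}
\|f\|=1\qquad\hbox{and}\qquad f^2\perp V.
\end{equation}
A subscript $\l$ on a function denotes its component in the eigenspace of $\Delta$ for the eigenvalue $\l$. We set
$$m_\l:=\|(f^2)_\l\|^2,\qquad \kappa:=\|f^2\|^2 .$$
Thus $m_0=1$, and all other non-zero $m_\l$ have $\l>1$. Moreover $\kappa>1$, because $f^2$ is not constant. The following functions of $\l$ will be used throughout:
\begin{equation}\label{not}
y:=\l-1,\qquad p:=1-\frac\l2,\qquad Z:=\frac{(4+k\l)^2}{16D(\l)} .
\end{equation}
Since $f^2$ is smooth, all spectral sums below converge absolutely.

From $\Delta f=f$ and the Bochner formula we get
\begin{equation}\label{boch}
|df|^2=f^2-\tfrac12\Delta f^2,\qquad 2|\n^2f|^2=|df|^2-\Delta|df|^2 .
\end{equation}
The first equation says that $(|df|^2)_\l=p\,(f^2)_\l$. Integration by parts gives $3(f^2,|df|^2)=(f^3,\Delta f)=\kappa$, that is, $\sum_\l(3p-1)m_\l=0$. Separating the term $\l=0$ we obtain
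\begin{equation}\label{mom}
\sum_{\l>1}m_\l=\kappa-1,\qquad\sum_{\l>1}(3y-1)\,m_\l=4 .
\end{equation}

We first split the tensor $P:=df\otimes df$ into its TT, conformal and gauge components. Define
\begin{equation}\label{b}
b:=D(\Delta)^{-1}\big(1+\tfrac k4\Delta\big)f^2,\qquad u:=(\Delta-\tfrac12)b-\tfrac14\Delta f^2 .
\end{equation}

\begin{elem}\label{tt}
The tensor $T:=P-ug-\n^2b$ is TT and satisfies
\begin{equation}\label{normT}
(T,P)=\sum_\l(p^2-\theta)\,m_\l,\qquad(\Delta_ET,T)=\sum_\l(p^3-y\theta)\,m_\l,
\end{equation}
where $\theta=\theta(\l)$ is determined by
\begin{equation}\label{theta}
k\theta=1+\frac{k\l^2}8-yZ .
\end{equation}
\end{elem}

\begin{proof}
By (\ref{boch}) we have $\delta P=f\,df-\frac12d|df|^2=\frac14d\Delta f^2$, which equals $\delta(ug+\n^2b)$ by (\ref{div}). Furthermore,
\begin{equation}\label{trace}
\tr(ug+\n^2b)=nu-\Delta b=D(\Delta)b-\tfrac n4\Delta f^2=|df|^2=\tr P .
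\end{equation}
Hence $T$ is TT.

Put $R_\l:=u_\l g+\n^2b_\l$. By (\ref{comm}) we have $\Delta_ER_\l=yR_\l$, so these tensors are mutually orthogonal. They are also orthogonal to all TT tensors. From (\ref{b}) and (\ref{trace}),
$$b_\l=\hat b\,(f^2)_\l,\qquad u_\l=\frac{p+\l\hat b}n\,(f^2)_\l,\qquad\hbox{where}\quad\hat b=\frac{4+k\l}{4D(\l)} .$$
Using $4p+n\l=4+k\l$, we find
$$\|R_\l\|^2=(P,R_\l)=(|df|^2,u_\l)+(\delta P,db_\l)=\Big(\frac{p(p+\l\hat b)}n+\frac{\l^2\hat b}4\Big)m_\l=\theta\,m_\l$$
with $\theta:=(p^2+\l Z)/n$. Since $k\l+ny=2D(\l)$,
$$n(k\theta+yZ)=kp^2+\tfrac18(4+k\l)^2=n\big(1+\tfrac18k\l^2\big),$$
which is (\ref{theta}). The first formula in (\ref{normT}) now follows from $\|P\|^2=\sum_\l p^2m_\l$.

For the second formula, note that $\la\mathring RP,P\ra=0$, because $P$ has rank at most one. Writing $w:=|df|^2$, we have $|\n P|^2=2w|\n^2f|^2+\frac12|dw|^2$. The second equation of (\ref{boch}) then gives
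$$(\Delta_EP,P)=\|\n P\|^2=(w,w-\Delta w)+\tfrac12(w,\Delta w)=\sum_\l p^3m_\l .$$
It remains to subtract $\sum_\l(\Delta_ER_\l,R_\l)=\sum_\l y\theta\,m_\l$.
\end{proof}

By (\ref{hyp}) there is a unique smooth function $(\Delta-1)^{-1}f^2$ orthogonal to $V$ whose image under $\Delta-1$ is $f^2$. For a real parameter $c$ we consider the curve of metrics
\begin{equation}\label{curve}
g_t:=e^{2(tf+t^2v)}(g+t^2h),\qquad v:=2(\Delta-1)^{-1}f^2-b,\qquad h:=2ck\,T .
\end{equation}

\begin{elem}\label{four}
Along the curve $(\ref{curve})$ we have $\nu(g_t)=\nu(g)+kQ_c\,t^4+O(t^5)$, where $Q_c=\sum_\l\Phi_c(\l)\,m_\l$ and
\begin{equation}\label{Phi}
\Phi_c(\l)=1+\frac4y+kc\,p^2(2-cp)-c(2-cy)\Big(1+\frac{k\l^2}8\Big)-(1-cy)^2Z .
\end{equation}
\end{elem}

\begin{proof}
We expand (\ref{L}) at $(g,0,0)$, giving weight $1$ to $\psi$ and weight $2$ to $s$ and to a TT tensor $h$. We use (\ref{eh}), the pointwise vanishing of the first variations of $\scal$ and $dv$, and the expansions
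$$e^{2\psi}(\psi-\tfrac12)=-\tfrac12+\psi^2+\tfrac43\psi^3+\psi^4+\ldots,\qquad
e^{2\psi}(\tfrac n2-k\psi)=\tfrac n2+2\psi+(2-k)\psi^2+\ldots$$
Up to terms of weight at least $5$, the result is
\begin{align}
\LL(g+h,\psi,s)={}&1+H(\psi,s)+\tfrac{4k}3(\psi^2,\psi)+k\|\psi^2\|^2+\big(s,\,k|d\psi|^2+(2-k)\psi^2\big)\notag\\
&+k(h,d\psi\otimes d\psi)-\tfrac14(\Delta_Eh,h),\label{exp}
\end{align}
where $H$ is the quadratic form
$$H(\psi,s)=-k\big((\Delta-1)\psi,\psi\big)-2\big((\Delta-1)\psi,s\big)+\big((\Delta-\tfrac12)s,s\big).$$

The pair $(f,0)$ lies in the kernel of $H$. The restriction of $H$ to pairs $(a,s)$ with $a$ constant is non-degenerate. Indeed, $\Delta-\frac12$ is positive on functions of mean zero, and for constant $s$ we have $H(a,s)=ka^2+2as-\frac12s^2$.

Let $(a_t,s_t)$ be the critical point given by Lemma \ref{free} for $\psi_t=tf+t^2v$ and $\gamma_t=g+t^2h$. Differentiating its Euler-Lagrange equations at $t=0$, the preceding remarks show that
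$$a_t=t^2a_2+O(t^3),\qquad s_t=t^2s_2+O(t^3).$$
We insert this into (\ref{exp}). The terms $O(t^3)$ could contribute below order $t^5$ only by being paired with $(f,0)$ in $H$, so they do not contribute. Since $(f^2,f)=0$, we get
\begin{equation}\label{t4}
\nu(g_t)=\nu(g)+t^4\Big(k\kappa+q(v+a_2,s_2)+k(h,P)-\tfrac14(\Delta_Eh,h)\Big)+O(t^5),
\end{equation}
where, by (\ref{boch}),
$$q(\psi,s):=H(\psi,s)+4k(f^2,\psi)+\big(s,\,2f^2-\tfrac k2\Delta f^2\big).$$

At order $t^2$, the Euler-Lagrange equations say that $(a_2,s_2)$ is a critical point of $(a,s)\mapsto q(v+a,s)$. By non-degeneracy there is at most one such point. The critical points of $q$ in both of its variables are the solutions of
$$\begin{cases}
k(\Delta-1)\psi+(\Delta-1)s=2kf^2,\\
2(\Delta-1)\psi-(2\Delta-1)s=2f^2-\frac k2\Delta f^2 .
\end{cases}$$
By (\ref{b}) and (\ref{curve}), the pair $(\psi,s)=(v,kb)$ solves this system. Hence $a_2=0$ and $s_2=kb$. At a critical point, $q$ equals half of its linear part, so
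$$q(v,kb)=4k\big(f^2,(\Delta-1)^{-1}f^2\big)-k\big(b,(1+\tfrac k4\Delta)f^2\big)=k\sum_\l\Big(\frac4y-Z\Big)m_\l .$$
Together with (\ref{normT}), this shows that the coefficient of $t^4$ in (\ref{t4}) is
$$k\sum_\l\Big(1+\frac4y-Z+2ck(p^2-\theta)-c^2k(p^3-y\theta)\Big)m_\l .$$
Eliminating $\theta$ by (\ref{theta}) gives (\ref{Phi}).
\end{proof}

The question of instability is now reduced to the sign of $Q_c$, where $c$ is at our disposal and the numbers $m_\l\ge0$ are subject to (\ref{mom}).

\section{Instability of borderline Einstein manifolds}

\begin{ath}\label{main}
Let $(M^n,g)$ be a borderline Einstein manifold with Einstein constant $E$. Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $n\le34$;
\item[(ii)] $(M,g)$ is homogeneous;
\item[(iii)] there is a non-zero function $f$ with $\Delta f=2Ef$ and
$$\Vol(g)\int_Mf^4\,dv\le\Big(3+\frac4n\Big)\Big(\int_Mf^2\,dv\Big)^2 .$$
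\end{enumerate}
Then $(M,g)$ is dynamically unstable.
\end{ath}

\begin{proof}
We normalize $E=\frac12$. If $\l_1<1$, or if $(f^2,f)\ne0$ for some $f\in V$, the conclusion holds by the results of Kr\"oncke recalled in the introduction. We may thus assume that $\l_1=1$ and, by polarization, that every unit vector $f\in V$ satisfies (\ref{hyp}). By (K2) and Lemma \ref{four}, it is enough to find $f$ and $c$ with $Q_c>0$. We need the following estimates.

\begin{elem}\label{est}
Let $\l_1=1$ and let $f$ satisfy $(\ref{hyp})$. Put $x:=\l-2$ and $\beta:=\frac{3n}4-9+\frac6n$. Then
\begin{equation}\label{Q1}
Q_1=\sum_{\l>1}\Big(1+\frac4n+\beta x+Bx^2\Big)m_\l,
\end{equation}
where $B=B(\l)$ satisfies, for all $\l>1$,
\begin{equation}\label{B}
B\ge\frac3y+\frac{k(8+3y)}{16}>\frac{n+2}2 .
\end{equation}
If $18\le n\le34$, then $Q_{1/2}>0$.
\end{elem}

The proof is an elementary computation, which we give at the end of this section.

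Suppose first that $4\le n\le18$. Since $\beta$ increases with $n$, we have $-\frac92\le\beta\le\frac{29}6$, so $\beta^2<24$. On the other hand, (\ref{B}) gives
$$4\Big(1+\frac4n\Big)B>2\Big(n+6+\frac8n\Big)\ge24 .$$
Every bracket in (\ref{Q1}) is therefore positive, and $Q_1>0$. The range $18\le n\le34$ is covered by the last assertion of the lemma. This proves the theorem under assumption (i).

From now on let $n\ge35$, so that $0<\beta<\frac{3n}4$. Since $3y-1=3x+2$, the relations (\ref{mom}) yield $\sum_{\l>1}x\,m_\l=\frac23(3-\kappa)$. Dropping the terms $Bx^2$ in (\ref{Q1}), we obtain
$$Q_1\ge\Big(1+\frac4n\Big)(\kappa-1)-\frac{2\beta}3(\kappa-3).$$
The right hand side is positive if $\kappa\le3$. If $3<\kappa\le3+\frac4n$, its first term is greater than $2$ and the term subtracted is less than $2$. Thus
\begin{equation}\label{kurt}
\kappa\le3+\frac4n\quad\Longrightarrow\quad Q_1>0,
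\end{equation}
which settles (iii).

Finally, let $M$ be homogeneous and let $f_1,\ldots,f_d$ be an orthonormal basis of $V$. The function $\sum_if_i^2$ is invariant under isometries, hence constant and equal to $d$. For $\xi\in\RM^d$, the mean of $\la e,\xi\ra^4$ over the unit vectors $e\in\RM^d$ is $3|\xi|^4/(d(d+2))$. We apply this to $\xi=(f_1,\ldots,f_d)$ at each point of $M$. It shows that the mean value of $\kappa$ over the unit sphere of $V$ is
\begin{equation}\label{mean}
\frac{3d}{d+2}<3 .
\end{equation}
Hence (ii) implies (iii).
\end{proof}

Combining the theorem with \cite[Theorems 1.4 and 1.5]{k1}, we obtain the dichotomy announced in the introduction.

\begin{ecor}
Let $(M^n,g)$, $n\ge3$, be a compact connected Einstein manifold with Einstein constant $E>0$, other than the round sphere. Assume that it is homogeneous or that $n\le34$. If $g$ is a local maximum of the Yamabe functional and $\l_1>2E$, then $g$ is dynamically stable. In all other cases it is dynamically unstable.
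\end{ecor}

On a compact K\"ahler-Einstein manifold with $E>0$, Matsushima's theorem \cite{ma} identifies the complexified eigenspace for $2E$ with the space of holomorphic vector fields. This space is non-zero in the homogeneous case, since Killing vector fields are holomorphic. We thus have the following consequence.

\begin{ecor}
A compact K\"ahler-Einstein manifold of positive scalar curvature and complex dimension $m\ge2$ is dynamically unstable if it is homogeneous, or if $m\le17$ and it carries a non-zero holomorphic vector field. In particular, every Hermitian symmetric space of compact type other than $\CM\mathrm P^1$, with its symmetric Einstein metric, is dynamically unstable.
\end{ecor}

\begin{proof}[Proof of Lemma \ref{est}]
At $\l=0$ we have $y=-1$, $p=1$ and $Z=-\frac2n$, so (\ref{Phi}) gives
$$\Phi_1(0)=k-6+\frac8n,\qquad\Phi_{1/2}(0)=\frac{3k-17}4+\frac9{2n} .$$
The second relation in (\ref{mom}) allows us to distribute this term over the other eigenvalues:
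$$Q_c=\sum_{\l>1}\Big(\Phi_c(\l)+\frac{3y-1}4\,\Phi_c(0)\Big)m_\l .$$
We substitute $\l=1+y$ and $p=\frac12(1-y)$. For $c=1$, the expression in brackets becomes
$$\frac4y+y-1-\Big(6-\frac8n\Big)\frac{3y-1}4+\frac{k(y^2-1)(2y+1)}8-(1-y)^2Z .$$
Using $y=1+x$ and $\frac4y=4-4x+\frac{4x^2}y$, we obtain (\ref{Q1}) with
$$B=\frac4y+\frac{k(5+2y)}8-Z .$$
Since $D(\l)=k(y+\frac12)+y$, the Cauchy-Schwarz inequality gives
$$Z=\frac{\big(k(1+y)+4\big)^2}{16\big(k(y+\frac12)+y\big)}\le\frac{k(1+y)^2}{8(2y+1)}+\frac1y\le\frac{k(2+y)}{16}+\frac1y .$$
This proves the first inequality in (\ref{B}). The second one follows from $\frac3y+\frac{3ky}{16}\ge\frac32\sqrt k>2$, which holds because $k\ge2$.

For $c=\frac12$ we discard the positive term $\frac9{2n}$ of $\Phi_{1/2}(0)$ before distributing it. This gives $Q_{1/2}>\sum_{\l>1}\Psi(k,y)\,m_\l$, where
$$\Psi(k,y):=\frac4y-\frac{47y-17}{16}+\frac{k(y^2-1)(2y+3)}{32}-\frac{(2-y)^2}4\,Z .$$
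For fixed $y>0$, the function $Z$ is the square of an affine function of $k$ divided by a positive affine function of $k$. It is therefore convex in $k$, and $\Psi$ is concave in $k$. It thus suffices to show that $\Psi>0$ for $k=16$ and $k=32$. In these two cases $Z$ equals $\frac{(5+4y)^2}{17y+8}$ and $\frac{(9+8y)^2}{33y+16}$ respectively, and
\begin{align*}
16y(17y+8)\,\Psi(16,y)&=208y^5+632y^4-595y^3-863y^2+632y+512\\
&=y(y-1)^2(208y^2+1048y+1293)\\
&\qquad+(675y^2-661y+512),\\[1ex]
16y(33y+16)\,\Psi(32,y)&=800y^5+2544y^4-883y^3-3295y^2+320y+1024\\
&=y(5y-4)^2(32y^2+152y+187)+24y^4+10y^3\\
&\qquad+(1753y^2-2672y+1024).
\end{align*}
The final quadratic polynomials have the negative discriminants $-945479$ and $-40704$. Both expressions are therefore positive for $y>0$.
\end{proof}

\section{Concluding Remarks}

We do not know whether Theorem \ref{main} holds for all borderline Einstein manifolds. Our argument leaves open the inhomogeneous manifolds of dimension $n\ge35$ on which every unit eigenfunction satisfies (\ref{hyp}) and has $\kappa>3+\frac4n$. The number $34$ comes from Lemma \ref{est}, and we do not claim that it has a geometric meaning.

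For instability, one direction of increase of the entropy is enough. When the entropy increases in every degenerate direction, the same computation also proves rigidity. This happens on the spaces (\ref{list}), where each $f\in V$ defines an infinitesimal solitonic deformation in the sense of \cite{k3}.

\begin{ath}\label{rigid}
Let $(M,g)$ be one of the Hermitian symmetric spaces $(\ref{list})$. Then every shrinking Ricci soliton metric on $M$ which is sufficiently close to $g$ in the $C^\infty$ topology is homothetic to $g$.
\end{ath}

\begin{proof}
Let $G$ be the identity component of the isometry group. By Matsushima's theorem, $\l_1=1$ and $V$ is the adjoint representation $\mathfrak g$. The Lie algebras occurring in (\ref{list}) have no non-zero invariant cubic polynomial, so every unit vector $f\in V$ satisfies (\ref{hyp}).

We first show that for each such $f$ there is a $c$ with $Q_c>0$. For $n\le34$, which includes the space of type $E_6$, this was obtained in the proof of Theorem \ref{main}. Let $n\ge35$.

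For $E_7$, every invariant quartic polynomial is a multiple of the square of the Killing form. Hence $\kappa$ is constant on the unit sphere of $V$, and (\ref{mean}) and (\ref{kurt}) apply.

For the Grassmannian of oriented $2$-planes in $\RM^N$, with $N=m+2$ and $n=2m$, the elements of $V$ are the functions $e_1\wedge e_2\mapsto\la Ae_1,e_2\ra$ with $A\in\mathfrak{so}_N$. The module $\Sym^2\mathfrak{so}_N$ is the sum of the trivial module, of $\Lambda^4\RM^N$, and of the modules with highest weights $(2)$ and $(2,2)$. The summand $\Lambda^4\RM^N$ does not contribute to $f^2$, because $e_1\wedge e_2$ is decomposable. The Casimir eigenvalues of the last two modules are $2N$ and $4N-4$, and that of $\mathfrak{so}_N$ is $2N-4$. Hence only $\l=1+\frac4n$ and $\l=2+\frac4n$ occur in (\ref{Q1}). In the second case $\beta x>0$. In the first case (\ref{B}) gives $B|x|\ge\frac{3n}4-3>\beta$. Thus $Q_1>0$.

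For the space of orthogonal complex structures $J$ on $\RM^N$, with $N=2m$ and $n=\frac14N(N-2)$, the elements of $V$ are the multiples of the functions $J\mapsto\tr(AJ)$. The invariant quartic polynomials on $\mathfrak{so}_N$ are spanned by $(\tr A^2)^2$ and $\tr A^4$. Therefore $\kappa$ is an affine function of $\rho:=\tr A^4/(\tr A^2)^2$, and $\rho\ge\frac1N$. We determine it from two values. If $A$ has rank $2$, then $\rho=\frac12$ and $f$ is distributed like a coordinate function on $S^{N-2}$, so $\kappa=3\frac{N-1}{N+1}$. The mean of $\rho$ over the unit sphere of $\mathfrak{so}_N$ is $\frac{2N-1}{N^2-N+4}$, and the mean of $\kappa$ is given by (\ref{mean}) with $d=\frac12N(N-1)$. It follows that
$$\kappa=3-\frac6{N+1}+\frac{12(N-1)}{(N+1)(N-3)}\Big(\frac12-\rho\Big)\le3+\frac{12}{N(N+1)(N-3)}<3+\frac4n,$$
and (\ref{kurt}) applies again.

We now deduce rigidity. Let $S$ be the space of divergence-free symmetric tensors whose trace has mean zero. By the Ebin slice theorem, every metric near $g$ is homothetic to a metric in $g+S$ near $g$. Shrinking solitons near $g$ are critical points of $\nu$. On the spaces (\ref{list}), $\Delta_E$ is positive on TT tensors \cite{ko}. Since $\l_1=1$, the second variation formula \cite{chi,ch} shows that the Hessian of $\nu$ on $S$ is negative semi-definite, and that its kernel $\KK\cong V$ consists of the divergence-free parts of the tensors $fg$, $f\in V$.

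The Hessian is a Fredholm operator and $\nu$ is analytic \cite{k2}. The Lyapunov-Schmidt reduction thus provides an equivariant analytic map $\xi\mapsto z(\xi)=O(|\xi|^2)$ from a neighbourhood of $0$ in $\KK$ to $\KK^\perp\subset S$ with the following property. Every critical point of $\nu$ in $g+S$ near $g$ has the form $g+\xi+z(\xi)$, where $\xi$ is a critical point of
$$F(\xi):=\nu\big(g+\xi+z(\xi)\big)=\nu(g)+F_4(\xi)+O(|\xi|^5).$$
Here $F_4$ is homogeneous of degree $4$, the cubic term being zero by $G$-invariance. Since the Hessian is negative on $\KK^\perp$, the number $F_4(\xi)$ is the maximum over $z\in\KK^\perp$ of the coefficient of $t^4$ in $\nu(g+t\xi+t^2z)$.

Applying diffeomorphisms and rescalings, we can bring the curve (\ref{curve}) to the form $g+t\xi+t^2(\xi'+z)+O(t^3)$. Here $z\in\KK^\perp$, $\xi'\in\KK$, and $\xi\in\KK$ is the divergence-free part of $2fg$. Neither $\xi'$ nor the term $O(t^3)$ affects the coefficient of $t^4$ in the entropy, because $\KK$ is the kernel of the Hessian and the third derivative of $\nu$ vanishes on $\KK$. Hence $F_4(\xi)\ge kQ_c$ for every $c$, and $F_4$ is positive on $\KK\setminus\{0\}$. Consequently $dF_\xi(\xi)=4F_4(\xi)+O(|\xi|^5)>0$ for small $\xi\ne0$, so $0$ is an isolated critical point of $F$.
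\end{proof}

\end{document}
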